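# Constant-Time Distance Queries in Linear Space for Terrain-Like Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Froese and Renken compute the distance d between two vertices of a terrain-like graph in O(d log Δ) time, or in O(d) time after quadratic preprocessing. We give a deterministic structure of O(n) words, built in linear time, that returns any distance in O(1) time. The space is optimal, even for adjacency queries in terrain visibility graphs. We also obtain distance labels of optimal length O(log² n) and a near-linear algorithm for all eccentricities and closeness centralities.

## 1. Introduction

A graph on V = {0,…,n−1} is *terrain-like* [2] if it has the X-property:

> **(X)** If p ≤ q < u ≤ v and pu, qv are edges, then pv is an edge.

The cases with equality are trivial and are included for convenience. The class contains all terrain visibility graphs and their induced subgraphs. As in [1], the vertex order is given and distances count edges. We write m for the number of edges, which can be quadratic, and Δ for the maximum degree.

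### Previous results

- Froese and Renken [1] compute d = d(s,t) in O(d log Δ) time from sorted adjacency lists, or in O(d) time after O(n²) preprocessing.
- Katz, Saban and Sharir [3] perform one breadth-first search in the visibility graph of n points on or above an n-vertex terrain in O(n log³ n) time. They treat bounded-range visibility in [4].
- Cardinal and Yuditsky [5] construct biclique partitions of size O(n log³ n) for terrain-like graphs. This gives all-pairs distances in O(n² polylog n) time.

I know of no earlier constant-time exact distance oracle for this class with strongly subquadratic space, and of no near-linear diameter algorithm.

### New results

**Theorem 1.** A terrain-like graph can be preprocessed deterministically in O(n+m) time into a structure of O(n) words. Without further access to the graph, the structure returns d(s,t) in O(1) worst-case time and a shortest path in O(1) time per edge.

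For a terrain visibility graph, it can be built from the coordinates in O(n log³ n) time. Any structure supporting even adjacency queries in terrain visibility graphs needs Ω(n log n) bits.

| | Preprocessing | Words | Distance query |
|---|---|---|---|
| [1] | O(n+m) | O(n+m) | O(d log Δ) |
| [1] | O(n²) | O(n²) | O(d) |
| Distance table via [5] | O(n² polylog n) | O(n²) | O(1) |
| **Theorem 1** | **O(n+m)** | **O(n)** | **O(1)** |

In particular, all-pairs distances take O(n²) time.

**Theorem 2.** The vertices of a terrain-like graph can be given labels of O(log² n) bits so that d(s,t) is determined by the labels of s and t. This length is asymptotically optimal.

**Theorem 3.** In a connected terrain-like graph, max_t d(s,t) and Σ_t d(s,t) can be computed for all s in total time O(m + n polylog n). For a terrain given by its coordinates, the time is O(n polylog n).

Theorem 3 gives the diameter, radius, Wiener index and all closeness centralities. Faster algorithms for centrality measures were asked for in [1]. The exponent of the logarithm is a large absolute constant that we do not optimize.

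### Model and tools

We use a word RAM with Θ(log n)-bit words. For geometric input, orientation tests take constant time. The following queries take O(1) time after O(n) deterministic preprocessing, with O(n) words of space.

- **(T1)** Leftmost range minima or maxima in an array of length O(n), and lowest common ancestors, hence distances, in a tree of size O(n) [8].
- **(T2)** Level ancestors in such a tree [9]. This gives the iterates f^k(x) of any map f on O(n) points, since its graph consists of trees attached to cycles.
- **(T3)** A maximum-weight vertex on a path in such a tree, given the sorted order of the weights [10].
- **(T4)** The position select_b(A,i) of the i-th occurrence of bit b in a packed string A of O(n log n) bits [11].

We process components separately, so assume that the graph is connected and n ≥ 2. Reversing the order preserves (X), and we use mirror images of statements freely.

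## 2. Spans and a distance formula

Let ℓ(v) = min N[v] and r(v) = max N[v]. Property (X) gives

> **(N)** If u ≤ v < r(u), then r(v) ≤ r(u).

Let B_k(s) be the ball of radius k around s. The *span* I_k(s) is the smallest interval containing it. Both endpoints of the span lie in the ball, but interior vertices need not. Put

hit(s,t) = min{k : t ∈ I_k(s)}.

The idea of following extreme reachable vertices comes from [1]. There they depend on both query vertices. Spans depend only on the source, which lets us preprocess them.

**Lemma 4.** Let I = [a,b] = I_k(s).

(a) Let vw be an edge with v ∈ I and w ∉ I. If v < b < w, then aw is an edge. If w < a < v, then bw is an edge. In every case w is adjacent to a or b.

(b) I_{k+1}(s) equals Φ(I) := [min(ℓ(a),ℓ(b)), max(r(a),r(b))].

(c) If t ∉ I, then d(s,t) = k + d(I,t) = k + d({a,b},t).

*Proof.* (a) By symmetry, and omitting trivial cases, assume a < v < b < w. Join shortest paths from s to a and to b into an a–b walk inside I. Its vertices other than a and b lie in B_{k−1}(s), so they are not adjacent to w. Thus v is not on the walk, and some edge xy of the walk has x < v < y. By (X), xw is an edge. Hence x = a.

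(b) By (a), N[{a,b}] ⊆ B_{k+1}(s) ⊆ I ∪ N[{a,b}].

(c) A shortest s–t path is in I after k steps, so

k + d(I,t) ≤ d(s,t) ≤ k + d({a,b},t).

The second vertex of a shortest path from I to t lies outside I. By (a) it is adjacent to a or b, so the two bounds agree. ∎

**Lemma 5.** Let s < t, i = hit(s,t) − 1 and j = hit(t,s) − 1. Write I = I_i(s) = [a,b] and J = I_j(t) = [c,e].

(a) If c ≤ b, then d(s,t) = i + hit(t,b) ≤ i + j.

(b) If b < c, then d(s,t) = i + j + d({a,b},{c,e}). Either the last term is 1, or there are x ∈ {a,b} and y ∈ {c,e} with ℓ(y) < x < y < r(x).

Whenever ℓ(y) < x < y < r(x), the sequence x, r(x), ℓ(y), y is a path by (X). Hence d(s,t) ≤ i + j + 3 always holds.

*Proof.* We have a ≤ s ≤ b < t and s < c ≤ t ≤ e.

(a) Let k = hit(t,b) ≤ j. Follow a shortest path from t to the left endpoint of I_k(t). It lies in J. Let wv be its first edge with v ≤ b. Then v ∈ I, w > b and d(t,w) ≤ k−1.

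If v < b, Lemma 4(a) gives a ∈ B_k(t) ⊆ J, which is false. So v = b and d(t,b) = k. Since d(t,a) > j, Lemma 4(c) proves the formula.

(b) The formula follows by applying Lemma 4(c) to I and then to J. Since t ∈ Φ(I) and s ∈ Φ(J), some x ∈ {a,b} has r(x) ≥ t and some y ∈ {c,e} has ℓ(y) ≤ s.

If r(x) ∈ J or ℓ(y) ∈ I, Lemma 4(a) gives an edge between {a,b} and {c,e}. Otherwise ℓ(y) < a and r(x) > e. ∎

It remains to compute spans and hitting times (Section 3) and to recognize distances one and two (Section 4).

## 3. Spans in constant time

All preprocessing in this section takes O(n) time, given the arrays ℓ and r.

### 3.1 Types of spans

Let I = [a,b] be a span with a < b. Balls are connected, so r(a) > a and ℓ(b) < b. By Lemma 4(b) and (N), exactly one row of the following table applies.

| Type | Condition | Φ(I) |
|---|---|---|
| straight | r(a) ≤ b, ℓ(b) ≥ a | [ℓ(a), r(b)] |
| swap | r(a) > b, ℓ(b) < a | [ℓ(b), r(a)] |
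| reset at a | r(a) > b, ℓ(b) ≥ a | I_1(a) |
| reset at b | r(a) ≤ b, ℓ(b) < a | I_1(b) |

If I is a swap, the endpoints of Φ(I) are adjacent by (X).

A straight span is *closed* if ab is an edge, and *open* otherwise. A closed span has b = r(a), so there are at most n of them. A span is open exactly when r(a) < b and ℓ(b) > a.

The *tokens* of [a,b] are (a,L) and (b,R). Define a map on all 2n tokens by

- f(a,L) = (r(a),R) if ℓ(r(a)) < a, and (ℓ(a),L) otherwise;
- f(b,R) = (ℓ(b),L) if r(ℓ(b)) > b, and (r(b),R) otherwise.

The next lemma says that, until a reset occurs, the endpoints move independently.

**Lemma 6.** If I is straight or a swap, then f maps the tokens of I onto those of Φ(I).

*Proof.* For a swap, ℓ(b) is adjacent to r(a), so ℓ(r(a)) < a. For a straight span, a < r(a) ≤ b. If ℓ(r(a)) < a, Lemma 4(a) would give ℓ(b) < a, a contradiction. The other token is symmetric. ∎

Let τ(s) be the least k ≥ 1 such that I_k(s) is a reset, or ∞ if there is none. By Lemma 6 and (T2),

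> **(1)** I_k(s) is computable in O(1) time whenever 1 ≤ k ≤ τ(s).

### 3.2 Finding the first reset

For x < t, let walk(x,t) = min{j : r^j(x) ≥ t}, possibly ∞.

**Lemma 7.** The value walk(x,t) is computable in O(1) time.

*Proof.* Consider the forest in which v has parent r(v) whenever r(v) > v. Store depths and roots. The answer is finite exactly when the root of x is at least t.

In that case, let y be the last vertex smaller than t in the sequence x, r(x), r²(x), …. By (N), r(v) ≤ y for x ≤ v < y, and r(v) ≤ r(y) for y < v < t. Thus y is the leftmost maximizer of r on [x,t−1]. Find it by (T1) and return depth(x) − depth(y) + 1. ∎

**Lemma 8.** Given an open span I, we can find in O(1) time the least j such that Φ^j(I) is not open, or report that none exists. Given a swap I, we can find in O(1) time the least j such that Φ^j(I) is not a swap.

*Proof. Open spans.* Write I = [a,b], a_j = ℓ^j(a) and b_j = r^j(b). Define

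λ(a) = min{j : a_j < a < r(a_j)},

and define λ′(b) symmetrically. We claim that the answer is min(λ(a),λ′(b)).

Suppose j ≥ 1 and Φ^i(I) is open for all i < j. Then Φ^i(I) = [a_i,b_i] for i ≤ j. If Φ^j(I) is not open, say r(a_j) ≥ b_j, then r(a_j) ≥ b > r(a). Hence a_j < a < r(a_j), and j ≥ λ(a).

Conversely, suppose j = λ(a). Minimality gives a_j < a_{j−1}. The vertex a_j is not adjacent to b_{j−1}, because [a_{j−1},b_{j−1}] is open. Its neighbor r(a_j) exceeds a_{j−1}, so Lemma 4(a) forces r(a_j) > b_{j−1}. By (N), r(a_j) ≥ b_j. Thus Φ^j(I) is not open, proving the claim.

To tabulate λ, find for every a the largest u < a with r(u) > a, using one stack scan. If there is none, λ(a) = ∞. Otherwise λ(a) is the least j with a_j ≤ u. This condition is necessary by the choice of u. At the first such j we have a_j ≤ u < a_{j−1} < r(u), so (X) gives r(a_j) ≥ r(u) > a. The mirror image of Lemma 7 therefore computes λ(a).

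*Swaps.* Form a tree on the tokens and one extra root. The parent of a token is its image under f if f changes its letter, and is the root otherwise. There is no cycle, because two letter-changing steps from (a,L) lead to (a′,L) with a′ < a.

Let j be the required number, and let Φ^j(I) = [a′,b′]. Both endpoints move strictly outward in a swap. Hence the first j steps upward from the two tokens of I form disjoint paths, ending at (a′,L) and (b′,R).

Since a′b′ is an edge and [a′,b′] is not a swap, we have r(a′) = b′ or ℓ(b′) = a′. If both equalities hold, both tokens are children of the root. If just one holds, one token is the parent of the other.

The tree distance D between the tokens of I is therefore 2j+2 or 2j+1. Return ⌊(D−1)/2⌋. ∎

**Lemma 9.** All values τ(s) are computable in O(n) total time.

*Proof.* Let res(I) be the least j ≥ 0 such that Φ^j(I) is a reset. Then τ(s) = 1 + res(I_1(s)).

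To evaluate res(I), skip the initial run of open spans and then the following run of swaps. Either run may be empty. This takes O(1) time by Lemmas 6 and 8 and (T2). If the open run is infinite, the answer is ∞. Otherwise we reach a reset or a closed span, since a swap is never followed by an open span.

For a closed span J, we have res(J) = ∞ if Φ(J) = J, and res(J) = 1 + res(Φ(J)) otherwise. Evaluate this recursively and memoize it. The recursion moves to strictly larger intervals, and there are at most n closed spans. ∎

### 3.3 Jumping over resets

Suppose τ = τ(s) is finite and I_τ(s) is a reset at v. By Lemma 6, one token of I_1(s) reaches v after τ−1 applications of f. Let p(s) be the vertex of that token. Then d(s,p(s)) ≤ 1 and d(p(s),v) ≤ τ−1.

**Lemma 10.** Let τ = τ(s) < ∞ and p = p(s).

(a) I_k(s) = I_{k−1}(p) for every k > τ.

(b) If k ≥ 2 and I_k(s) is a reset, then I_{k−1}(p) is a reset.

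*Proof.* We have I_1(v) ⊆ I_τ(p) ⊆ I_{τ+1}(s) = I_1(v). Applying Φ repeatedly gives (a), and hence (b) for k > τ.

Let k = τ ≥ 2. By symmetry write I_τ(s) = [v,b]. Since v ∈ I_{τ−1}(p) ⊆ [v,b], we have I_{τ−1}(p) = [v,b′] with v < b′ ≤ b. Now r(v) > b ≥ b′. Also ℓ(b′) ≥ v, since otherwise Lemma 4(a) would give ℓ(b) < v. So [v,b′] is a reset. ∎

The pointers p define a forest whose roots are the vertices with τ = ∞. Indeed, V is not a reset, so by (a) the least k with I_k(s) = V strictly decreases from s to p(s).

**Proposition 11.** Any span I_k(s) is computable in O(1) time.

*Proof.* Assume k ≥ 1. Let v_i = p^i(s) for 0 ≤ i ≤ min(k−1, depth(s)), and put θ_i = i + τ(v_i). Let j be the smallest index maximizing θ_j.

We find v_j by (T3), using the lexicographic weights (τ(v) − depth(v), depth(v)). Their finite entries are O(n) in absolute value, so they can be radix sorted.

The last vertex of the path is a root or has index k−1. Hence θ_j ≥ k.

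We claim that θ_i < k for every i < j. Otherwise k ≤ θ_i < θ_j for some such i, and I_{θ_i−i}(v_i) is a reset. Since θ_i > j, we may apply Lemma 10(b) repeatedly to conclude that I_{θ_i−j}(v_j) is a reset. This gives θ_j ≤ θ_i, a contradiction.

Thus k−i > τ(v_i) for all i < j, and Lemma 10(a) gives I_k(s) = I_{k−j}(v_j). Since 1 ≤ k−j ≤ τ(v_j), statement (1) applies. ∎

### 3.4 Hitting times

**Proposition 12.** Any value hit(s,t) is computable in O(1) time.

*Proof.* By symmetry assume s < t. Put δ(v) = d(v,n−1). For v ≠ n−1, either r(v) = n−1 or, by Lemma 4(c), one of ℓ(v), r(v) is closer to n−1 than v is. So δ can be precomputed by breadth-first search on the O(n) edges vℓ(v) and vr(v).

Let D be the minimum of δ on [s,t], found by (T1). Put k_0 = δ(s) − D and h = hit(s,t).

First, h ≥ k_0. If n−1 ∈ I_h(s), it is an endpoint and δ(s) ≤ h. Otherwise Lemma 4(c) and [s,t] ⊆ I_h(s) give δ(s) ≤ h + D.

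Put k_1 = k_0 + 2. Test k_0, k_0+1 and k_1 using Proposition 11. We may now assume h > k_1.

Write I_k(s) = [a_k,b_k]. For k_1 ≤ k < h, we have b_k ∈ [s,t), so δ(b_k) ≥ D. On the other hand, Lemma 4(c) gives

min(δ(a_k), δ(b_k)) = δ(s) − k ≤ D − 2.

Hence δ(a_k) ≤ D−2. It follows that no a_k is adjacent to any b_{k′} for k, k′ ∈ [k_1,h−1].

Let k_1 ≤ k ≤ h−2. If r(a_k) ≥ b_k, then r(a_k) ∈ {b_k,b_{k+1}} by (N), which is impossible. Likewise ℓ(b_k) > a_k. Thus I_k(s) is open.

There are now two possibilities.

- If I_{h−1}(s) is also open, then h = k_1 + walk(b_{k_1},t).
- Otherwise h = k_1 + 1 + j, where j ≥ 0 is least such that I_{k_1+j}(s) is not open.

Compute both candidates by Lemmas 7 and 8. Return the smallest finite candidate k with t ∈ I_k(s). ∎

## 4. Distances one and two in linear space

A *cut* is a half-integer γ. For x < γ, define

near_γ(x) = min{w ∈ N(x) : w > γ},  in_γ(x) = max{w ∈ N[x] : w < γ},

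with min ∅ = ∞. For vertices to the right of γ, use the mirror definitions. Part (a) below is the dominance description of edges across a cut from [5].

**Lemma 13.** Let x < γ < y.

(a) The pair xy is an edge if and only if near_γ(x) ≤ y and near_γ(y) ≥ x.

(b) If d(x,y) = 2, then one of ℓ(x), in_γ(x), in_γ(y), r(y) is a common neighbor.

*Proof.* (a) Necessity is clear. For sufficiency, apply (X) to x ≤ near_γ(y) < near_γ(x) ≤ y.

(b) Let w be a common neighbor, and by symmetry assume w < γ. If w < x, apply (X) to ℓ(x) ≤ w < x < y. If w > x, then w = in_γ(x), since w < in_γ(x) would make xy an edge by (X). ∎

Storing near and in for all relevant dyadic cuts would take O(n log n) words. We compress them to O(n log n) bits.

**Proposition 14.** After O(n+m) preprocessing, O(n) words suffice to decide in O(1) time whether d(x,y) is 1, 2 or larger, and to find a common neighbor when it is 2.

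*Proof.* Pad the vertex range to length M = 2^H < 2n. Let Q_h(x) be the dyadic interval of length 2^h containing x.

Call level h ≥ 1 *active* for x if x lies in the left half of Q_h(x) and has a neighbor in the right half. Let first_h(x) and last_h(x) be the smallest and largest such neighbors. Store each vertex's active levels as an H-bit mask. Masking and a lookup table of size M find the active level preceding any given level.

It suffices to retrieve first, last and their mirror images in constant time. To see this, given x < y, let Q_h(x) be their smallest common dyadic interval and γ its midpoint. Then:

- near_γ(x) ≤ y exactly when h is active for x and first_h(x) ≤ y;
- in_γ(x) = last_{h′}(x) for the largest active h′ < h, or x if there is none.

Lemma 13(a) now gives an adjacency test, which we also apply to the four candidates in Lemma 13(b).

*Monotonicity.* Let P be a dyadic interval of length 2^h. Suppose h is active for both x and x′, where x < x′ lie in P. By (X), every neighbor w ≥ first_h(x) of x′ is also a neighbor of x. Hence the following maps are monotone.

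- The map φ_{P,0} = last_h is nonincreasing on the vertices of P for which h is active.
- For g ≥ 1, the map φ_{P,g} = first_{h+g} is nondecreasing on the vertices of P for which h and h+g are consecutive active levels.

In both cases, φ_{P,g} takes values in the dyadic interval Q ⊇ P of length 2^{h+g}.

*Private fields.* Give every vertex a string of 3H bits. Treat 0 as an additional active level. For consecutive active levels h and h+g, reserve bit positions [3h, 3(h+g)) as the vertex's *field* for first_{h+g}. These fields are disjoint and have 3g bits each.

If g ≥ h, the offset of first_{h+g}(x) in Q has h+g ≤ 2g bits. Store it directly in the field. This includes the case h = 0.

*Shared strings.* It remains to encode φ = φ_{P,g} for 0 ≤ g < h, with an empty field when g = 0. We use a variant of Elias–Fano coding [12]. Let S be the domain of φ. Reversing Q if necessary, assume that φ is nondecreasing.

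Split P into 2^{h−g} chunks of length 2^g. Split Q into 2^{h−g} chunks of length 2^{2g}.

For each chunk of P in order, write a 0 followed by one 1 for each element of S in the chunk. Call this string A. Form A′ in the same way from the chunks of Q and the values of φ, counted with multiplicity.

The field of x stores two numbers:

- the number ν of elements of S preceding x in its chunk, using g bits;
- the offset of φ(x) in its chunk, using 2g bits.

If x lies in the c-th chunk, it is the i-th element of S, where

i = select_0(A,c) − c + ν + 1.

By monotonicity, φ(x) lies in chunk number select_1(A′,i) − i. The stored offset then determines φ(x).

*Size and construction.* The two strings have total length 2(|S| + 2^{h−g}). For fixed P, the domains with g ≥ 1 are disjoint. So P contributes O(2^h) bits, and all dyadic intervals together contribute O(n log n) bits.

Concatenate the strings and apply (T4). For each string, store its starting position and the number of preceding ones. This takes O(n) words, because the number of pairs (P,g) with g < h is at most Σ_h hM/2^h ≤ 2M.

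Radix sort the adjacency lists and scan them in vertex order. This lists every map in order of its domain. There are at most m pairs of a vertex and a positive active level. Initializing the packed strings to zero, setting their ones and filling the fields therefore takes O(n+m) time. ∎

## 5. Proof of Theorem 1

**Distances.** Use Propositions 11 and 12 to compute i, j, I and J in Lemma 5. Case (a) needs one more hitting time. In case (b), apply Proposition 14 to the four pairs of endpoints. If none is at distance at most two, their minimum distance is three.

**Paths.** Let s < t. Distances at most two are handled by Proposition 14, so suppose d(s,t) ≥ 3.

If t ∉ I_1(s), Lemma 4(c) shows that ℓ(s) or r(s) is one step closer to t. The case s ∉ I_1(t) is symmetric. Otherwise ℓ(t) < s < t < r(s), and s, r(s), ℓ(t), t is a shortest path. Thus O(1) distance queries always identify an edge at one end of a shortest path, and we repeat.

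**Construction from coordinates.** In a terrain, y > x is adjacent to x exactly when the slope of xy exceeds that of xv for every x < v < y.

If no vertex lies between x and γ, then in_γ(x) = x and near_γ(x) = x+1, if that vertex exists. Otherwise in_γ(x) is the first vertex between x and γ that maximizes the slope from x. The vertex near_γ(x) is then the first one beyond γ strictly above the line through x and in_γ(x).

Store the upper convex hull of every dyadic interval. We find in_γ(x) by tangent searches on O(log n) hulls. We find near_γ(x) by testing O(log n) hulls against the line and descending into the first one that has a point above it. Both operations take O(log² n) time.

Now O(n log n) such operations give ℓ, r, all active levels, and all values first and last. The construction uses nothing else about the graph, so it takes O(n log³ n) time.

**Space lower bound.** For 1 ≤ i ≤ k, let p_i = (i,i²) and choose any π(i) ∈ {0,…,i−1}. Consider the line through p_i and the point of the parabola y = x² with abscissa π(i)+½. Let q_i be the point of this line with abscissa i+½. It lies below the parabola.

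Consider the terrain p_1, q_1, …, p_k, q_k. For j < i, the point p_i lies strictly below the segment p_jq_i exactly when j ≤ π(i). In that case the segment passes above the chord p_jp_i, and hence above all intermediate vertices.

So p_j sees q_i exactly when j ≤ π(i). This gives k! different visibility graphs on the same 2k ordered vertices. Distinguishing them requires Ω(n log n) bits. ∎

## 6. Distance labels

We use a separator recursion, as in [6]. Shortest paths only pass *near* our separator vertices, so additional information is needed to recover exact distances.

**Lemma 15.** Let U ⊆ V with |U| ≥ 2. There are vertices a′ ≤ a ≤ b ≤ b′ such that each of the four *regions*

[a,b],  [a′,a),  (b,b′],  V ∖ [a′,b′]

contains at most |U|/2 vertices of U. Moreover, every edge between different regions has an endpoint in N[Z], where Z = {a′,a,b,b′}.

*Proof.* Let μ be a median of U. Take the largest k with |U ∩ I_k(μ)| ≤ |U|/2. Put [a,b] = I_k(μ) and [a′,b′] = I_{k+1}(μ). The size bounds follow from the choices of μ and k.

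Edges leaving either span are covered by Lemma 4(a). Any remaining edge vw between regions has a′ ≤ v < a and b < w. Here a′ is adjacent to some x ∈ {a,b}. Applying (X) to a′ ≤ v < x < w shows that a′w is an edge. ∎

Consequently, if s and t lie in different regions, some z ∈ Z satisfies

> **(2)** d(s,t) ≥ d(s,z) + d(z,t) − 2.

Also, one of the four cuts a′−½, a−½, b+½, b′+½ separates s from t.

Fix a vertex z and a cut γ, and call both *anchors*. The *record* of a vertex v contains v, z, γ and k_v = d(v,z). For every radius ρ ≥ 0 with |ρ − k_v| ≤ 4, it also contains:

- the endpoints of I_ρ(v);
- for each endpoint x, the vertices x, ℓ(x), r(x), in_γ(x), together with their near_γ values;
- for each anchor o, the largest vertex of B_ρ(v) that is at most o and the smallest that is at least o, with sentinels if they do not exist.

A record thus consists of O(1) numbers.

For s < γ < t, consider all recorded radii ρ of s and σ of t. The following rules *propose* values for d(s,t).

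**(R1)** Suppose t ∉ I_ρ(s), an anchor lies weakly between the endpoints of I_ρ(s), and I_ρ(s) meets B_σ(t). Then propose ρ+σ. Apply the same rule with s and t exchanged.

**(R2)** Let x < γ be an endpoint of I_ρ(s), and let y > γ be an endpoint of I_σ(t).

- If xy is an edge, propose ρ+σ+1.
- If y is adjacent to ℓ(x) or in_γ(x), or x is adjacent to r(y) or in_γ(y), propose ρ+σ+2.
- If ℓ(y) < x and y < r(x), propose ρ+σ+3.

All conditions can be checked by comparing recorded numbers. For (R1), an interval containing an anchor meets a ball exactly when it contains one of the two recorded ball vertices next to that anchor. For (R2), use Lemma 13(a).

**Lemma 16.** Every proposal is at least d(s,t). If (2) holds, some proposal equals d(s,t).

*Proof.* Rule (R1) gives upper bounds by Lemma 4(c). Rule (R2) exhibits walks of at most the proposed lengths.

Assume (2), and write d = d(s,t). Then k_s+k_t−2 ≤ d ≤ k_s+k_t. Let i and j be as in Lemma 5.

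If i ≥ k_s, the span I_{k_s}(s) contains z but not t. By Lemma 4(c), its distance from t is σ = d−k_s ∈ [k_t−2,k_t]. So (R1) proposes d. The case j ≥ k_t is symmetric.

Otherwise i ≤ k_s−1 and j ≤ k_t−1. Since d ≤ i+j+3, we obtain i ≥ k_s−4 and j ≥ k_t−4. Both radii are therefore recorded.

If γ lies between the endpoints of I_i(s), then (R1) proposes d with σ = d−i ∈ [k_t−1,k_t+4]. The same argument applies to I_j(t). In the remaining case the two spans lie on opposite sides of γ. Then (R2) proposes d by Lemmas 5(b) and 13(b). ∎

**Proof of Theorem 2.** Start with U = V, apply Lemma 15, and recurse on the intersections of U with the four regions until they are singletons. Spans and distances always refer to the whole graph. The recursion has depth O(log n).

At every level, a vertex stores its region and its records for the four vertices of Z and the four cuts. Together with its own number and that of its component, this takes O(log² n) bits.

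Given two labels from the same component, find the first level at which their regions differ. Choose a separating cut and return the smallest proposal over z ∈ Z. By Lemma 16, this is the distance.

A tree in depth-first preorder has no crossing edges, so it is terrain-like. Trees require distance labels of Ω(log² n) bits [6]. ∎

## 7. Eccentricities and distance sums

To compute records efficiently, we need one more query.

**Lemma 17.** For a vertex t and an interval K, the distance d(t,K) is computable with O(1) oracle operations and evaluations of near and in.

*Proof.* By symmetry assume K = [p,q] with q < t. Put γ = q+½ and j = hit(t,q)−1, and write I_j(t) = [c,e]. By (T1), find u ∈ K minimizing ℓ and u′ ∈ K maximizing r.

We claim that a vertex of K nearest to t occurs among

u, u′, and near_γ(w) for w ∈ {y, in_γ(y), r(y)}, y ∈ {c,e}.

It then suffices to query the candidates that lie in K.

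Suppose first that r(u′) < t. The second vertex of a shortest path from K to t lies outside K, and hence in I_1(u) or I_1(u′). Neither span contains t. By Lemma 4(c), u or u′ is nearest.

Now suppose r(u′) ≥ t. For all v ∈ K, we have d(t,v) = j + d({c,e},v). Choose v ∈ K and y ∈ {c,e} minimizing η = d(v,y).

- If η = 1, then near_γ(y) is nearest.
- If η = 2, take the common neighbor w given by Lemma 13(b). It lies outside K, so it is not in_γ(v). If w is in_γ(y) or r(y), then near_γ(w) is nearest. Otherwise w = ℓ(v) < p. Applying (X) to ℓ(u) ≤ w < u < y shows that u is nearest.
- If η ≥ 3, choose y′ ∈ {c,e} with ℓ(y′) ≤ q. Then ℓ(y′) < p. Also r(u′) > e, since otherwise Lemma 4(a) would give η = 1. Thus ℓ(y′) < u′ < y′ < r(u′), so d(u′,y′) ≤ 3 and u′ is nearest. ∎

**Proof of Theorem 3.** Build the oracle. The values near and in take polylogarithmic time, by binary search in adjacency lists or by the hull searches of Section 5.

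Binary search with Lemma 17 finds the vertices of a ball next to an anchor. Binary search with Proposition 11 finds each separator in Lemma 15. Hence the recursion and all its records can be computed in O(n polylog n) further time.

We finish with the range-searching method of Cabello and Knauer [7]. At a recursion node U, the four cuts divide U into at most five consecutive pieces. Consider an ordered pair A, B of pieces in different regions, and fix a cut separating them. Every ordered pair of distinct vertices belongs to exactly one such product A × B over the whole recursion.

For s ∈ A and t ∈ B, the distance is the least of O(1) possible proposals. Each has the form α(s)+β(t). Whether a proposal is made depends on O(1) comparisons between a number determined by s and a number determined by t. Comparing two proposals is a comparison of the same kind, between α(s)−α′(s) and β′(t)−β(t).

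Thus there are C = O(1) pairs of functions F_c, G_c such that the signs of F_c(s)−G_c(t) determine a proposal equal to d(s,t).

Store the points (G_1(t),…,G_C(t)), for t ∈ B, in a C-dimensional range tree. For fixed s, each of the 3^C sign vectors describes an orthogonal range. The tree returns the number of points in this range, and the sum and maximum of the relevant β, in O(log^C n) time. These values give Σ_{t∈B} d(s,t) and max_{t∈B} d(s,t).

The work at U is O(|U| log^C n), including construction of the trees. Summing over the O(log n) levels proves the theorem. ∎
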